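\documentclass[11pt]{article}

\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{times}
\usepackage{amssymb,amsmath}
\usepackage[lined,boxed,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\qed}{\hspace*{\fill}$\Box$}
\newenvironment{proof}{\noindent {\bf Proof.}\ }{\qed\par\vskip 4mm\par}

\title{\bf Approximate pure Nash equilibria in congestion games:\\ a short proof by scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Caragiannis, Fanelli, Gravin, and Skopalik (FOCS 2011) proved that polynomially many best-response moves suffice to reach a $(2+\epsilon)$-approximate pure Nash equilibrium in a congestion game with linear latency functions, and a $d^{O(d)}$-approximate one when the latencies are polynomials of constant degree $d$. We give a short, self-contained proof of this theorem through a simpler algorithm. The algorithm maintains one number, which it lowers geometrically, and applies the same rule to every player at every step. The heart of the analysis is the sum of two linear inequalities. The proof also yields a better bound: for every constant $d$, and from any initial state, $O(n^2/\epsilon^2)$ moves suffice, where $n$ is the number of players.
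\end{abstract}

\section{Introduction}\label{sec:intro}

A pure Nash equilibrium is a plausible prediction of how a game will be played only if the players can find one. Congestion games are a standard test of this requirement. They always have pure equilibria, and selfish improvements always lead to one, but the number of improvements may have to be exponential. It is therefore natural to settle for a state in which nobody can reduce her cost by more than a fixed factor. A theorem of Caragiannis, Fanelli, Gravin, and Skopalik \cite{CFGS11} says that such a state can be found efficiently when the latency functions are polynomials of constant degree with non-negative coefficients. The purpose of this paper is to give a simple proof of that theorem.

\medskip\noindent{\bf Problem statement and related work.}
In a congestion game each player picks a set of resources and pays the sum of their latencies, which grow with the number of users. Rosenthal \cite{R73} showed that the equilibria are the local minima of a potential function. Finding one is {\sf PLS}-complete, as shown by Fabrikant et al.\ \cite{FPT04}, and Ackermann et al.\ \cite{ARV08} proved the same for linear latencies. Chien and Sinclair \cite{CS11} showed that approximate equilibria are reached quickly in symmetric games whose latencies have bounded jumps. For general games, however, Skopalik and V\"ocking \cite{SV08} proved that approximation is {\sf PLS}-complete as well.

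Caragiannis et al.\ \cite{CFGS11} obtained the factor $2+\epsilon$ for linear latencies and $d^{O(d)}$ for degree $d$, without assuming symmetry. Their algorithm groups the players into blocks by the magnitude of their costs. Each phase activates two consecutive blocks, with a different improvement threshold for each, and then freezes the more expensive one. Their analysis bounds the potential of the moving players by contradiction, splitting it between the two blocks and passing through a hybrid state. An induction over the phases then controls the disturbance to the frozen players. For $d\geq 2$, the proof also relies on a price of anarchy bound of Christodoulou et al.\ \cite{CKS11}.

The later algorithms that we know of keep this design. Feldotto et al.\ \cite{FGS14} improved the factors for $d\geq 2$ by bounding the potential of a state in terms of the minimum potential and the improvements available to the players. Ravindran Vijayalakshmi and Skopalik \cite{RS20} reached $1.61+\epsilon$ for linear latencies by letting some players respond to modified latency functions. Caragiannis et al.\ \cite{CFGS15} and Giannakopoulos et al.\ \cite{GNS22} extended the method to weighted games. The algorithm of \cite{GNS22} may start at any state, and it classifies and freezes players according to their current costs.

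\medskip\noindent{\bf Our contribution.}
We obtain all the guarantees of the main theorem of \cite{CFGS11} with a different algorithm, which has no blocks, no frozen players, and no special initial state. Let $p$ be the desired approximation factor. The \emph{gain} of a player is the amount she would save by a best response. Her \emph{margin} is $p$ times her best-response cost minus her current cost. The algorithm keeps a scale $\tau$, has a parameter $K$, and follows one rule:
\begin{quote}
\em Let any player with gain above $\tau/K$ and margin below $\tau$ play a best response. When there is no such player, divide $\tau$ by $K$.
\end{quote}
It stops once a scale is finished and no margin is negative. The output is then a $p$-approximate equilibrium by definition, so only the running time needs a proof.

The new idea is to let a player move even when her margin is slightly positive. When the scale drops, every player who still has a large gain then has a large margin, too large to be used up at the new scale. Such players stay put without being frozen, and we never have to track errors from one scale to the next. With $\epsilon\approx n^{-\psi}$, the number of moves is $O(n^{2+2\psi})$, compared with $O(n^{5\psi+3d+3})$ in \cite{CFGS11}. We do not improve on the approximation factors of \cite{FGS14,RS20}.

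Several ingredients are borrowed, although we prove everything we use. From \cite{CFGS11} we take the plan of comparing two bounds on the potential of the moving players, the use of last moves to obtain one of these bounds, and the observation that players of small potential barely affect the others. The additive form of the other bound is due to Feldotto et al.\ \cite{FGS14}. It is a smoothness argument in the sense of Roughgarden \cite{R15}, and its version for subsets of players appears in \cite{RS20}. Geometrically decreasing additive thresholds are familiar from minimum-cost flow \cite{GT90} and approximate local search \cite{OPS04}.

\medskip\noindent{\bf Roadmap.}
Section \ref{sec:prelim} fixes notation and states an inequality about polynomials, whose short proof is in the appendix. Section \ref{sec:algorithm} gives the algorithm and Section \ref{sec:analysis} proves the theorem. Section \ref{sec:open} collects remarks and questions.

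\section{Definitions and preliminaries}\label{sec:prelim}

A \emph{congestion game} has $n$ players and a finite set $E$ of resources. Player $u$ has a set $\Sigma_u$ of strategies, each a subset of $E$. A \emph{state} $S=(s_1,\ldots,s_n)$ assigns a strategy to every player, and $n_e(S)$ counts the players whose strategy contains $e$. The \emph{cost} of $u$ is $c_u(S)=\sum_{e\in s_u}f_e(n_e(S))$, where $f_e$ is the \emph{latency function} of $e$. Throughout, each $f_e$ is a polynomial with non-negative coefficients and degree at most $d$, where $d\geq 1$. Any such polynomial $f$ is non-decreasing on $[0,\infty)$ and satisfies
\begin{equation}\label{eq:growth}
f(\lambda t)\leq \lambda^d f(t)\qquad\text{for all $\lambda\geq 1$ and $t\geq 0$.}
\end{equation}
The class of these polynomials is closed under the shifts $t\mapsto f(z+t)$ with $z\geq 0$.

We write $(S_{-u},s)$ for the state $S$ with the strategy of $u$ replaced by $s$, and we put $\beta_u(S)=\min_{s\in\Sigma_u}c_u(S_{-u},s)$. In a \emph{best-response move}, $u$ switches to a strategy attaining this minimum. A state $S$ is a \emph{$p$-approximate equilibrium} if $c_u(S)\leq p\,\beta_u(S)$ for all $u$.

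Rosenthal's potential is $\sum_{e}\sum_{j=1}^{n_e(S)}f_e(j)$. We only need the part of it that belongs to a set $R$ of players. If $z_e$ players outside $R$ use $e$ in $S$, let
\[
\Phi_R(S)=\sum_{e\in E}\ \sum_{j=z_e+1}^{n_e(S)}f_e(j).
\]
Two facts are immediate for a player $u\in R$. First, when $u$ changes her strategy, $\Phi_R$ changes by exactly as much as her cost. Second, $c_u(S)\leq\Phi_R(S)$, because every term of her cost occurs in the sum.

The approximation factor comes from the next lemma. Let
\[
\theta_1=2\qquad\text{and}\qquad \theta_d=d^d+3^{d+1}\quad\text{for $d\geq 2$.}
\]

\begin{lemma}\label{lem:resource}
Let $g$ be a polynomial with non-negative coefficients and degree at most $d$, and let $G(x)=\sum_{j=1}^x g(j)$. For all integers $x,y\geq 0$,
\[
G(x)-\theta_d\,G(y)\ \leq\ x\,g(x)-y\,g(x+1).
\]
\end{lemma}

\section{The algorithm}\label{sec:algorithm}

Given $\epsilon\in(0,1]$, set
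\[
p=\theta_d+\epsilon\qquad\text{and}\qquad K=2^{d+4}p^2n/\epsilon .
\]
The \emph{gain} and the \emph{margin} of player $u$ at state $S$ are, respectively,
\[
\gamma_u(S)=c_u(S)-\beta_u(S)\qquad\text{and}\qquad \mu_u(S)=p\,\beta_u(S)-c_u(S).
\]
Thus $S$ is a $p$-approximate equilibrium exactly when no margin is negative. Algorithm \ref{alg} may choose arbitrarily among the players who are allowed to move, and among their best responses.

\begin{algorithm}[ht]
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\Input{A congestion game, any state $S$ of it, and $\epsilon\in(0,1]$}
\Output{A $p$-approximate equilibrium}
$\tau\leftarrow\max_u c_u(S)$\;
\While{some player has a negative margin at $S$}{
  \While{some player $u$ has $\gamma_u(S)>\tau/K$ and $\mu_u(S)<\tau$}{
    update $S$ by a best-response move of $u$\;
  }
  $\tau\leftarrow\tau/K$\;
}
\Return $S$\;
\caption{Best responses with a decreasing scale.}\label{alg}
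\end{algorithm}

A \emph{phase} is one execution of the inner loop, and its \emph{scale} is the value of $\tau$ during that execution. Each phase is finite, since every move strictly lowers Rosenthal's potential. If a phase of scale $\tau$ starts at state $S$, then
\begin{equation}\label{eq:invariant}
\text{every player $u$ has}\qquad \gamma_u(S)\leq\tau\qquad\text{or}\qquad \mu_u(S)\geq K\tau .
\end{equation}
For the first phase this holds because $\gamma_u(S)\leq c_u(S)\leq\tau$. For any later phase it is the exit condition of the preceding one, whose scale was $K\tau$.

\section{Analysis of the algorithm}\label{sec:analysis}

\begin{theorem}\label{thm:main}
Consider a congestion game with $n$ players whose latency functions are polynomials with non-negative coefficients and constant maximum degree $d$. For every $\epsilon\in(0,1]$ and every initial state, Algorithm \ref{alg} returns a $(\theta_d+\epsilon)$-approximate equilibrium after $O(n^2/\epsilon^2)$ best-response moves.

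In particular, for every constant $\psi>0$, taking $\epsilon=1/\lceil n^{\psi}\rceil$ gives a $\rho_d$-approximate equilibrium with $\rho_1\leq 2+n^{-\psi}$ and $\rho_d\in d^{O(d)}$ for $d\geq 2$, after $O(n^{2+2\psi})$ moves.
\end{theorem}

\begin{proof}
The main step is Lemma \ref{lem:key}. It says that players who start with small gains, and who move only when their margins are small, have little potential and hardly affect anyone else. Lemma \ref{lem:phase} applies this to a single phase, and Lemma \ref{lem:count} sums over the phases.

\begin{lemma}\label{lem:key}
Let $\tau>0$. Consider a sequence of best-response moves from $S$ to $T$, and let $R$ be the set of players who move. Suppose that $\gamma_u(S)\leq\tau$ for all $u\in R$, and that each move is made by a player whose margin at that moment is below $\tau$. Then
\begin{enumerate}
\item[(a)] $\Phi_R(S)\leq 2p|R|\tau/\epsilon$, and
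\item[(b)] $\mu_v(T)\geq\mu_v(S)-K\tau/2$ for every player $v\notin R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that resource $e$ is used by $z_e$ players outside $R$, by $x_e$ players of $R$ in $S$, and by $y_e$ players of $R$ in $T$. Put $g_e(j)=f_e(z_e+j)$ and $G_e(x)=\sum_{j=1}^x g_e(j)$, and let
\[
P=\Phi_R(S)=\sum_e G_e(x_e),\qquad Q=\Phi_R(T)=\sum_e G_e(y_e).
\]
The gains of all the moves add up to $P-Q$, so $Q\leq P$.

(a) The costs of the players of $R$ at $S$ sum to $\sum_e x_e\,g_e(x_e)$. If one of them alone switched to her strategy in $T$, she would pay at most $g_e(x_e+1)$ for each resource $e$ in it. Hence $\sum_{u\in R}\beta_u(S)\leq\sum_e y_e\,g_e(x_e+1)$, and Lemma \ref{lem:resource} gives
\begin{equation}\label{eq:upper}
P-\theta_d\,Q\ \leq\ \sum_e\bigl(x_e\,g_e(x_e)-y_e\,g_e(x_e+1)\bigr)\ \leq\ \sum_{u\in R}\gamma_u(S)\ \leq\ |R|\tau .
\end{equation}

Next, let $\hat c_u$ be the cost of $u\in R$ right after her last move. Order the $y_e$ players of $R$ who use $e$ in $T$ by the time of their last move. When the $j$-th of them makes that move, the previous $j-1$ are already on $e$, so she pays at least $g_e(j)$ for it. Therefore $\sum_{u\in R}\hat c_u\geq Q$. By definition, gain plus margin equals $p-1$ times the best-response cost, so the last move of $u$ gains more than $(p-1)\hat c_u-\tau$. All other moves have non-negative gain. Thus $P-Q\geq(p-1)Q-|R|\tau$, that is,
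\begin{equation}\label{eq:lower}
p\,Q-P\ \leq\ |R|\tau .
\end{equation}
Adding $p$ times \eqref{eq:upper} to $\theta_d$ times \eqref{eq:lower} eliminates $Q$ and leaves $\epsilon P\leq(p+\theta_d)|R|\tau\leq 2p|R|\tau$.

(b) Let $s$ be any strategy of $v$, and let $e\in s$. The latency of $e$ is $g_e(x_e+\delta)$ in $(S_{-v},s)$ and $g_e(y_e+\delta)$ in $(T_{-v},s)$, where $\delta=0$ if $v$ uses $e$ in $S$ and $\delta=1$ otherwise. If these two values differ, then $w=\max\{x_e,y_e\}\geq 1$, and by \eqref{eq:growth} they differ by at most
\[
g_e(w+1)\ \leq\ 2^d g_e(w)\ \leq\ 2^d\bigl(G_e(x_e)+G_e(y_e)\bigr).
\]
So the cost of every strategy of $v$ changes by at most $2^d(P+Q)\leq 2^{d+1}P$, and hence so do $c_v$ and $\beta_v$. By (a), her margin changes by at most $(p+1)2^{d+1}P\leq 2^{d+3}p^2n\tau/\epsilon=K\tau/2$.
\end{proof}

\begin{lemma}\label{lem:phase}
If a phase of scale $\tau$ starts at $S$ and $R$ is the set of players who move in it, then $\Phi_R(S)\leq 2p|R|\tau/\epsilon$.
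\end{lemma}

\begin{proof}
By Lemma \ref{lem:key}(a), it suffices to show that $\gamma_u(S)\leq\tau$ for all $u\in R$. Otherwise, consider the first move of the phase made by a player $v$ with $\gamma_v(S)>\tau$. By \eqref{eq:invariant}, $\mu_v(S)\geq K\tau$. Lemma \ref{lem:key}(b) applies to the earlier moves of the phase, so the margin of $v$ is still at least $K\tau/2\geq\tau$. But then $v$ is not allowed to move.
\end{proof}

\begin{lemma}\label{lem:count}
The algorithm makes at most $(2d+3)\,2^{d+5}p^3n^2/\epsilon^2$ moves.
\end{lemma}

\begin{proof}
In the notation of Lemma \ref{lem:phase}, each move of the phase lowers the non-negative quantity $\Phi_R$ by more than $\tau/K$. The phase therefore has at most $2pK|R|/\epsilon$ moves. We show that each player moves in at most $2d+3$ phases. The total is then at most $(2d+3)n\cdot 2pK/\epsilon$, which is the stated bound.

Fix a player $u$ and let $\ell_u=\min_{s\in\Sigma_u}\sum_{e\in s}f_e(1)$. By \eqref{eq:growth}, the latency of a resource $e$ in use always lies between $f_e(1)$ and $n^df_e(1)$. Hence a best response of $u$ costs at most $n^d\ell_u$ when she chooses it, and at most $n^{2d}\ell_u$ for as long as she keeps it. Now consider any phase in which $u$ moves, except the first such phase, and let $\tau$, $S$, and $R$ be as in Lemma \ref{lem:phase}. Her gain is at most her cost, so $\tau/K<n^{2d}\ell_u\leq K^{2d}\ell_u$. On the other hand, $\ell_u\leq c_u(S)\leq\Phi_R(S)\leq K\tau$ by Lemma \ref{lem:phase}. Thus
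\[
\ell_u/K\ \leq\ \tau\ <\ K^{2d+1}\ell_u ,
\]
and at most $2d+2$ scales lie in this range.
\end{proof}

It remains to check that the algorithm stops. Let $a$ be the smallest positive coefficient of a latency function. If a phase of scale $\tau$ is not the last, some player $u$ has a negative margin at its end. Her cost is positive, hence at least $a$, and her gain exceeds half her cost because $p\geq 2$. Since she is not allowed to move, $\tau/K\geq\gamma_u>a/2$. So there are at most $1+\log_K(2\tau_0/a)$ phases, where $\tau_0$ is the first scale. On exit no margin is negative, so the output is a $p$-approximate equilibrium. This proves Theorem \ref{thm:main}.
\end{proof}

\section{Discussion and open problems}\label{sec:open}

As in \cite{CFGS11}, the bound on the number of moves is independent of the resources, the strategy sets, and the coefficients. Gains and margins need to be computed only at the start and after each move, which takes $n$ best-response computations each time. For rational data, the number of phases is polynomial in the length of the input. So the algorithm runs in time polynomial in that length and in $1/\epsilon$ whenever best responses can be computed efficiently, as they can in network games. One may also skip the phases without moves. In a fixed state, $u$ is allowed to move exactly when $\mu_u<\tau<K\gamma_u$, so one rounded logarithm per player locates the next phase with a move. There are at most $(2d+3)n$ such phases.

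We chose $\theta_d$ to keep the proof of Lemma \ref{lem:resource} short. Any constant $\theta\geq 2$ for which that lemma holds can replace it, with no other change to the proof.

We leave three questions. Can the rule of Algorithm \ref{alg} be combined with modified latencies to give an equally short proof of the factor $1.61+\epsilon$ of \cite{RS20}? Does it simplify the results for weighted games \cite{CFGS15,GNS22}, where an exact potential need not exist? And can the number of moves be made nearly linear in $n$?

\appendix

\section{Proof omitted from Section \ref{sec:prelim}}

\paragraph{Proof of Lemma \ref{lem:resource}.}
Let $(M,A)=(1,1)$ if $d=1$ and $(M,A)=(3,d^d)$ if $d\geq 2$, so that $\theta_d=M^{d+1}+A$. We first check that
\[
g(x+1)\leq M g(x)+A\,g(1).
\]
For $d=1$, the slope of $g$ is at most $g(1)$. For $d\geq 2$, inequality \eqref{eq:growth} gives $g(x+1)\leq d^dg(1)$ when $x<d$, and $g(x+1)\leq(1+1/d)^dg(x)\leq 3g(x)$ when $x\geq d$.

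Since $g$ is non-decreasing, the quantity $w\,g(x)-G(w)=\sum_{j=1}^{w}(g(x)-g(j))$ is maximized over the integers $w\geq 0$ at $w=x$. Taking $w=My$, we obtain
\[
y\,g(x+1)\ \leq\ My\,g(x)+Ay\,g(1)\ \leq\ x\,g(x)-G(x)+G(My)+A\,G(y).
\]
Finally, grouping the terms of $G(My)$ into runs of length $M$ and using \eqref{eq:growth} gives $G(My)\leq M\sum_{j=1}^y g(Mj)\leq M^{d+1}G(y)$.
\qed

\end{document}
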